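\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{On smooth fibrations over affine spaces\\ and a conductor formula in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
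\maketitle

\begin{abstract}
To pass from the Grothendieck-Ogg-Shafarevich formula on curves to higher dimension, one wants fibrations along which wild ramification does not vary. We construct explicit fibrations of affine space in characteristic $p>0$ along which a given finite \'etale covering is constant at infinity. We deduce that every variety of dimension $n\ge2$ over a perfect field of characteristic $p$ is birational to a smooth projective family of curves over the whole affine space $\bA^{n-1}$. The same holds for families of surfaces over $\bA^{n-2}$ and of threefolds over $\bA^{n-3}$. In every relative dimension we obtain a normal projective family which is \'etale locally trivial. No alteration or inseparable base change is used. As an application, we compute the Euler-Poincar\'e number of a smooth sheaf on an affine variety with \'etale coordinates by $n$ classical Swan conductors.
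\end{abstract}

\section{Introduction}

On a curve, the Grothendieck-Ogg-Shafarevich formula expresses the Euler-Poincar\'e number of an $\ell$-adic sheaf through its Swan conductors. Deligne and Laumon \cite{L1}, \cite{L3} approached higher dimension by fibering a variety in curves. This method meets two obstacles. The fibration has singular fibers. The ramification along the boundary also varies from fiber to fiber, and it may be fierce, that is, it may involve inseparable residue extensions. The later formulas of Kato-Saito \cite{KS}, Abbes-Saito \cite{AS} and Saito \cite{Sa} use alterations or the singular support instead. Assuming strong resolution of singularities, Tsushima \cite{T} localized the Abbes-Saito formula and deduced a conductor formula, which measures the degeneration of a fibration.

We show that in characteristic $p$ both obstacles can be removed over an entire affine space, without changing the function field. Let $U$ be a geometrically connected affine variety over a perfect field of characteristic $p$, with an \'etale morphism to $\bA^n$. Such open subsets form a basis of the topology of any smooth geometrically connected variety. Our main result, Theorem \ref{main}, says that for each $1\le d<n$ there is a smooth morphism
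$$f:U\longrightarrow \bA^{n-d}$$
with a normal projective compactification which is \'etale locally a product and has connected fibers. If $d\le3$, there is a compactification which is smooth and projective over $\bA^{n-d}$. We call this the fibration theorem.

It follows that every geometrically integral variety of dimension $n$ is birational to a smooth projective family of curves over $\bA^{n-1}$, of surfaces over $\bA^{n-2}$ and of threefolds over $\bA^{n-3}$, whenever the base has positive dimension (Corollary \ref{birational}). Over $\mathbb{C}$, by contrast, a smooth projective family of curves over an affine space is birational to the product of a curve and a projective space. It also follows that $U$ and all its geometrically connected finite \'etale coverings are good neighborhoods in the sense of Artin \cite{Ar}, even over a finite field (Corollary \ref{artin}).

The main ingredient is Theorem \ref{constant}. We write down a smooth morphism $\Phi:\bA^n\to\bA^{n-d}$ depending on a power $q$ of $p$. For $n=2$ it is the pencil of Hermitian curves $z^q+z+y^{q+1}=x$. At infinity, the fibers of $\Phi$ approach one another to order $q$, while the coordinates of $\bA^n$ have poles of order at most $2$. For large $q$, Hensel's lemma then shows that a given finite \'etale covering of $\bA^n$ is constant in the direction of the base near the boundary.

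As an application, we prove a conductor formula in Theorem \ref{conductor}. The cohomology of a smooth sheaf on $U$ is computed by a complex $C^0\to\cdots\to C^n$. For $i\ge1$, the dimension of $C^i$ is the Swan conductor at infinity of one smooth sheaf on the affine line. There are no critical points and no other local terms.

The closest earlier results known to us are the following. Kedlaya \cite{Ke} proved that every variety is birationally a finite \'etale covering of affine space, which is the case $d=0$. Achinger \cite{Ac} proved that a smooth sheaf on $\bA^n$ over an infinite field has smooth direct images under some fibration by affine lines, using \cite{Sa} and \cite{L1}. His theorem is the model for Theorem \ref{constant}, but it is cohomological: it neither excludes fierce ramification nor compactifies a covering. Artin's elementary fibrations \cite{Ar} are defined over an open subset of the base which one has to shrink. The fibrations and smooth models in \cite{dJ}, \cite{BS} and \cite{BB} are obtained after replacing the variety by a covering. Complexes attached to flags of subvarieties go back to Beilinson \cite{Be}. For Lefschetz theorems with wild ramification, see \cite{HT}.

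We do not prove resolution of singularities or remove that hypothesis from \cite{T}. We have no control of the degeneration at infinity of the base. For $d\ge4$ we obtain a normal locally trivial family, and we do not prove that a smooth one exists. The conductor formula gives the degree of the Swan class but not the class itself.

\begin{notation}
We fix a perfect field $k$ of characteristic $p>0$. Products without a subscript are taken over $k$. For a reduced $k$-scheme $T$ of finite type, $\Sing T$ is its singular locus with the reduced structure. For a scheme $T$ over an affine space, $T_0$ is the fiber at the origin. The letter $\La$ stands for a finite field of characteristic $\ell\neq p$. A smooth sheaf is a locally constant constructible sheaf of $\La$-modules.
\end{notation}

\section{Review of \'etale coordinates, Hensel's lemma and resolution}

\subsection{\'Etale coordinates}

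\begin{definition}
An affine $k$-scheme $U$ of finite type and dimension $n$ {\it has \'etale coordinates} if there is an \'etale morphism $U\to\bA^n$.
\end{definition}

The following lemma is due to Achinger \cite{Ac}; see also \cite{Ke}. We recall the proof, which works over any field of characteristic $p$.

\begin{lemma}\label{nagata}
If $U$ has \'etale coordinates, there is a finite \'etale morphism $U\to\bA^n$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_r\in\cO(U)$ such that $\cO(U)$ is finite over $k[z_1,\dots,z_r]$ and $(z_1,\dots,z_n)$ is \'etale. If $r>n$, there is a non-zero polynomial relation among the $z_i$. Let $N$ exceed its degree, and put $z_i'=z_i-z_r^{pN^i}$ for $i<r$. Give $z_i$ the weight $pN^i$ for $i<r$, and $z_r$ the weight $1$. The monomials of the relation have distinct weights. Hence $z_r$ is integral over $k[z'_1,\dots,z'_{r-1}]$. Since $dz_i'=dz_i$, we may replace $r$ by $r-1$ and continue.
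\end{proof}

\begin{lemma}\label{nbd}
Let $V$ be a smooth affine $k$-scheme purely of dimension $n$. Every finite set of closed points of $V$ has an affine open neighborhood with \'etale coordinates.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, there are $z_1,\dots,z_n\in\cO(V)$ which form a regular system of parameters at each of the points. The residue fields are separable over $k$, so $(z_1,\dots,z_n)$ is \'etale at these points. By prime avoidance, it is \'etale on a principal open subset containing them.
\end{proof}

\subsection{Lifting of nearby points}

We use two standard facts on a henselian pair $(R,J)$. A solution modulo $J$ of a system of $N$ polynomial equations in $N$ unknowns, with invertible Jacobian, lifts to $R$. The pair stays henselian if we shrink $J$ or pass to an integral $R$-algebra. See \cite[Tags 09XI, 09XK]{St}.

The next lemma is a form of the approximation lemma of Tougeron and Elkik \cite{El}. What matters for us is that the exponent depends only on the covering.

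\begin{lemma}\label{hensel}
For a finite \'etale morphism $Y\to\bA^n$, there is an integer $M\ge0$ with the following property. Let $C$ be a $k$-algebra and $R$ a $k$-subalgebra which is integrally closed in $C$. Let $g\in R$ be invertible in $C$, and let $J\subset R$ be an ideal such that $(R,J)$ is henselian. Let $P\in Y(C)$ be a point whose image $a\in C^n$ satisfies $ga\in R^n$. Then, for every $b\in C^n$ with entries in $g^MJ$, there is a point $P'\in Y(C)$ with image $a+b$ which is congruent to $P$ modulo $JC$.
\end{lemma}

\begin{proof}
A function $\varphi\in\cO(Y)$ satisfies a monic equation over $k[z_1,\dots,z_n]$. If the coefficients have degree at most $e$, then $g^e\varphi(P)$ is integral over $R$. Hence
\begin{equation}\label{pole}
\varphi(P)\in g^{-e}R,
\end{equation}
where $e$ depends only on $\varphi$.

By \cite[Tag 00U9]{St}, we can write $\cO(Y)=k[z][w_1,\dots,w_N]/(F_1,\dots,F_N)$, where the matrix $\Delta=(\partial F_i/\partial w_j)$ is invertible over $\cO(Y)$. Let $D=(D_1,\dots,D_n)$ and $T=(T_1,\dots,T_N)$ be variables. We have
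$$\Delta^{-1}F(z+D,w+T)=T+G(D,T)$$
with $G\in\cO(Y)[D,T]^N$. Every monomial $D^\lambda T^\mu$ occurring in $G$ satisfies $|\lambda|\ge1$ or $|\mu|\ge2$. Choose $e$ such that (\ref{pole}) holds for all coefficients of $G$, and put $M=2e$.

Evaluate the coefficients at $P$, substitute $D=g^{2e}D'$ and $T=g^eT'$, and divide by $g^e$. The coefficient of $D'^\lambda T'^\mu$ coming from $G$ lies in $g^{e(2|\lambda|+|\mu|-2)}R\subset R$. Now set $D'=g^{-2e}b$, which has entries in $J$. We obtain $N$ equations over $R$ in the unknowns $T'$. Modulo $J$, they have the solution $T'=0$ with Jacobian matrix the identity. So they have a solution $T'$ with entries in $J$. We take $P'=(a+b,\,w(P)+g^eT')$.
\end{proof}

\subsection{Resolution in dimension at most three}

For a normal $k$-scheme $T$ of finite type, let $T^{(1)}$ be the normalization of the blow-up of $T$ along $\Sing T$. We put $T^{(r+1)}=(T^{(r)})^{(1)}$. Singular loci, blow-ups and normalizations commute with smooth base change \cite[Tag 03GV]{St}. Hence so does the formation of $T^{(r)}$.

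\begin{lemma}\label{lipman}
For large $r$, the image of $\Sing T^{(r)}$ in $T$ is closed of codimension at least $3$.
\end{lemma}

\begin{proof}
The image is closed and contained in $\Sing T$. There are finitely many points $\zeta\in\Sing T$ of codimension $2$ in $T$, and none of smaller codimension. Over $\Spec\cO_{T,\zeta}$, the schemes $T^{(r)}$ form the sequence of normalized blow-ups of the singular points of an excellent normal surface. By Lipman's theorem \cite{Li}, they are regular for large $r$.
\end{proof}

We also use two theorems of Cossart and Piltant \cite{CP1}, \cite{CP2}. A quasi-projective threefold over $k$ has a projective resolution which is an isomorphism over the regular locus. A non-zero ideal on a smooth quasi-projective threefold becomes invertible after a sequence of blow-ups along smooth centers lying over the locus where it is not invertible \cite[Section 4]{CP1}. The following consequence is known; compare \cite{KW}.

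\begin{lemma}\label{cp}
Let $T$ be an integral projective threefold over $k$. There is a coherent ideal $I\subset\cO_T$, equal to $\cO_T$ outside $\Sing T$, whose blow-up is smooth.
\end{lemma}

\begin{proof}
We call a blow-up admissible if its center lies over $\Sing T$. A composite of admissible blow-ups is an admissible blow-up \cite[Tag 080L]{St}. Let $T_1\to T$ be a resolution as above. By \cite[Tag 081T]{St}, it is dominated by the admissible blow-up $T_2\to T$ of an ideal $I_2$. Principalizing $I_2\cO_{T_1}$, we obtain an admissible blow-up $T_3\to T_1$ of an ideal $I_1$, with $T_3$ smooth and dominating $T_2$. By the universal property of blow-ups, $T_3$ and the blow-up of $I_1\cO_{T_2}$ dominate each other. They are therefore isomorphic, and $T_3\to T$ is an admissible blow-up.
\end{proof}

\section{Constancy of the ramification at infinity}

\subsection{A fibration of affine space}

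We fix integers $m,d\ge1$ and a power $q>1$ of $p$. We put $n=m+d$ and $S=\bA^m=\Spec k[x_1,\dots,x_m]$. Let $z_1,\dots,z_n$ be the coordinates of $\bA^n$. We write $y_j=z_{m+j}$ for $1\le j\le d$.

\begin{definition}
We define $\Phi=(\Phi_1,\dots,\Phi_m):\bA^n\to S$ by
\begin{equation}\label{Phi}
\Phi_i=z_i^q+z_i+\sum_{j=1}^d y_j^q\,z_{i+j}\qquad(1\le i\le m).
\end{equation}
We put $\Psi=(\Phi,y_1,\dots,y_d):\bA^n\to S\times\bA^d$.
\end{definition}

\begin{lemma}\label{Psi}
The morphism $\Psi$ is finite \'etale. In particular, $\Phi$ is smooth.
\end{lemma}

\begin{proof}
The equation $\Phi_i=x_i$ says that $z_i^q+z_i$ is a polynomial in $x_i,z_{i+1},\dots,z_n$. Adjoining $z_m,z_{m-1},\dots,z_1$ in this order, we see that $\Psi$ is a composite of finite \'etale morphisms.
\end{proof}

Through $\Psi$, we regard a finite \'etale covering $Y$ of $\bA^n$ as a finite \'etale covering of $S\times\bA^d$. Its fiber $Y_0$ at $0\in S$ is a finite \'etale covering of $\bA^d$. We will compare $Y$ with $S\times Y_0$ near infinity.

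\subsection{A change of coordinates along the boundary}\label{change}

Let $H=\bP^d\setminus\bA^d$ and $W=S\times\bP^d$. We fix an index $c$ with $1\le c\le d$ and put
$$h=\eta_0=1/y_c,\qquad \eta_j=y_j/y_c\quad(1\le j\le d).$$
Let $A$ be the polynomial ring over $k[x_1,\dots,x_m]$ in $h$ and the $\eta_j$ with $j\ne0,c$. Then $W_c=\Spec A$ is an open subscheme of $W$. Its divisor $h=0$ is $S\times H_c$, where $H_1,\dots,H_d$ is the standard affine covering of $H$. Let $\fa\subset A$ be the ideal $(x_1,\dots,x_m)$.

\begin{lemma}\label{delta}
There are $\delta_1,\dots,\delta_n\in h^q\fa$ such that
\begin{equation}\label{linear}
\delta_i+\sum_{j=1}^dy_j^q\,\delta_{i+j}=-x_i\qquad(1\le i\le m)
\end{equation}
in $A[1/h]$.
\end{lemma}

\begin{proof}
Consider the $A$-linear map $L:A^{\oplus n}\to A^{\oplus m}$ given by $(Lv)_i=\sum_{j=0}^d\eta_j^qv_{i+j}$. At a point of $\Spec A$, let $j_0$ be the smallest index such that $\eta_{j_0}$ does not vanish. It exists because $\eta_c=1$. At this point, the columns $j_0+1,\dots,j_0+m$ of $L$ form a triangular matrix with diagonal entries $\eta_{j_0}^q$. Hence $L$ is surjective and has a right inverse. Applying the right inverse to $x=(x_1,\dots,x_m)$, we find a vector $v$ with entries in $\fa$ and $Lv=x$. We take $\delta=-h^qv$.
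\end{proof}

We put $y_j'=y_j+\delta_{m+j}$ and $\gamma=1+h\delta_{m+c}$. The substitution $(x,y)\mapsto(x,y')$ extends to an $S$-morphism
$$\beta_0:\Spec A[1/\gamma]\longrightarrow W_c,\qquad
h\longmapsto\frac h\gamma,\qquad \eta_j\longmapsto\frac{\eta_j+h\delta_{m+j}}{\gamma}\quad(j\neq0,c).$$
It is congruent to the inclusion modulo $h^2$. Hence it is \'etale along $S\times H_c$ and induces the identity on this divisor. The inverse image of $S\times H_c$ is again the divisor $h=0$. Moreover, $\beta_0$ is the identity on the fiber at $0\in S$.

\subsection{Constancy}

\begin{theorem}[constancy at infinity]\label{constant}
Let $Y\to\bA^n$ be finite \'etale, and let $M$ be as in Lemma \ref{hensel}. Assume that
\begin{equation}\label{large}
q\ge\max(m+1,\,2M+1).
\end{equation}
Then, for each $1\le c\le d$, there are an affine $S$-scheme $W'$ and two \'etale $S$-morphisms $\alpha,\beta:W'\to W_c$ with the following properties.

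1. The inverse images of $S\times H_c$ by $\alpha$ and by $\beta$ are the same divisor $D$. On $D$, the morphisms $\alpha$ and $\beta$ coincide and give an isomorphism $D\to S\times H_c$.

2. There is an isomorphism
$$\theta:\alpha^*Y\longrightarrow\beta^*(S\times Y_0)$$
of finite \'etale coverings of $W'\setminus D$. It commutes with the automorphisms of $Y$ over $\bA^n$.
\end{theorem}

\begin{proof}
Let $B$ be the henselization of $A$ along $hA$. It is noetherian and normal. Its spectrum is connected because $B/hB=A/hA$ is a domain. Hence $B$ is a domain. The element $\gamma$ is invertible in $B$. We define a finite \'etale $B[1/h]$-algebra $C$ by
$$\Spec C=Y\times_{S\times\bA^d}\Spec B[1/h].$$
Let $R$ be the integral closure of $B$ in $C$. The pair $(R,J)$ is henselian for every ideal $J\subset hR$. Let $P\in Y(C)$ be the tautological point, and write $z\in C^n$ for its image in $\bA^n$. Thus $\Phi(z)=x$, and the last $d$ coordinates of $z$ are $y_1,\dots,y_d$.

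We first show that
\begin{equation}\label{two}
u_i:=h^2z_i\in R\qquad(1\le i\le n).
\end{equation}
For $i>m$ this is clear. For $i\le m$, multiplying $\Phi_i(z)=x_i$ by $h^{2q}$ gives
$$u_i^q+h^{2q-2}u_i=h^{2q}x_i-\sum_{j=1}^d\eta_j^q\,h^{q-2}u_{i+j}.$$
Since $q\ge2$, we obtain (\ref{two}) by descending induction on $i$.

Next, we move $z$ into the fiber of $\Phi$ at $0$. By (\ref{Phi}) and (\ref{linear}), we have
$$e_i:=\Phi_i(z+\delta)=\delta_i^q+\sum_{j=1}^d\delta_{m+j}^q\,(z_{i+j}+\delta_{i+j}).$$
By (\ref{two}), it follows that $e_i\in h^{q^2-2}\fa R$. For a vector $\varepsilon\in R^n$ with $\varepsilon_i=0$ for $i>m$, we have
\begin{equation}\label{eps}
\Phi_i(z+\delta+\varepsilon)=\varepsilon_i^q+\varepsilon_i+\Bigl(e_i+\sum_{j=1}^d (y'_j)^q\,\varepsilon_{i+j}\Bigr).
\end{equation}
Put $a_i=q^2-2-(m-i)q$ for $1\le i\le m$. Since $q\ge m+1$, we have
$$a_i-q\ \ge\ q(q-m)-2\ \ge\ 0.$$
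We choose $\varepsilon_i\in h^{a_i}\fa R$ making (\ref{eps}) vanish, by descending induction on $i$. Suppose that $\varepsilon_{i+1},\dots,\varepsilon_m$ have been chosen. Since $hy_j'\in A$, the expression $t$ in parentheses in (\ref{eps}) lies in $h^{a_i}\fa R$. Modulo this ideal, $0$ is a simple root of $T^q+T+t$. It lifts to the required $\varepsilon_i$.

The point $z'=z+\delta+\varepsilon$ satisfies $\Phi(z')=0$, and its last $d$ coordinates are $y'_1,\dots,y'_d$. Put $g=h^2$ and $J=h\fa R$. The entries of $z'-z$ lie in
$$h^q\fa R=h^{q-1}J\subset g^MJ.$$
By (\ref{two}) and Lemma \ref{hensel}, the point $z'$ lifts to a point $P'\in Y(C)$ congruent to $P$ modulo $\fa C$. Then $P'$ is a point of $Y_0$ lying over $y'\in\bA^d$. It therefore defines a morphism
$$\theta:\Spec C\longrightarrow Y_0\times_{\bA^d,\,y'}\Spec B[1/h]$$
of finite \'etale coverings of $\Spec B[1/h]$. The target is the pull-back of $S\times Y_0$ by $\beta_0$.

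Over the closed subscheme of $\Spec B[1/h]$ defined by $\fa$, the morphism $\theta$ is the identity. This subscheme is non-empty, since $B/\fa B$ is the henselization of $A/\fa$ along $h$. As $\Spec B[1/h]$ is connected, $\theta$ is an isomorphism. For an automorphism $\sigma$ of $Y$ over $\bA^n$, the morphisms $\theta\sigma$ and $\sigma\theta$ agree over the same subscheme, so they are equal.

Finally, $B$ is the filtered colimit of the \'etale $A$-algebras $A'$ with $A'/hA'=A/hA$. The isomorphism $\theta$ and the finitely many identities $\theta\sigma=\sigma\theta$ descend to one such $A'$. After enlarging $A'$, we may assume that $\gamma$ is invertible in $A'$ and that the composite of $\alpha:\Spec A'\to W_c$ with $\beta_0$ is \'etale. We take $W'=\Spec A'$ and $\beta=\beta_0\circ\alpha$.
\end{proof}

\begin{remark}
If the terms $z_i^q$ are omitted from (\ref{Phi}), then $\Psi$ is a triangular automorphism, and Lemma \ref{delta} still holds. But the pole orders of the $z_i$ along the fibers then grow with $q$, so that Lemma \ref{hensel} no longer applies. The terms $z_i^q$ give the bound (\ref{two}) without changing the differential of $\Phi$.
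\end{remark}

\section{Proof of the fibration theorem}

\begin{definition}
Let $Z$ be a scheme of finite type over $S=\bA^m$, and let $U\subset Z$ be open. We say that $(Z,U)$ is {\it locally trivial over $S$} if the following holds. Each point of $Z$ has an \'etale neighborhood $Z'\to Z$ with an \'etale $S$-morphism $Z'\to S\times Z_0$, such that $U$ and $S\times U_0$ have the same inverse image in $Z'$.
\end{definition}

\begin{theorem}[the fibration theorem]\label{main}
Let $U$ be a geometrically connected affine $k$-scheme of dimension $n$ with \'etale coordinates. Let $1\le d<n$ and $S=\bA^{n-d}$. Choose a finite \'etale morphism $\pi:U\to\bA^n$ and a power $q$ of $p$ satisfying (\ref{large}) for this covering. We put $f=\Phi\circ\pi:U\to S$. Let $Z$ be the normalization of $S\times\bP^d$ in $U$.

1. The morphism $f$ is smooth. The morphism $Z\to S$ is projective and flat, and $(Z,U)$ is locally trivial over $S$. The geometric fibers of $Z\to S$ are normal and connected, and $U$ is dense in each of them.

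2. If $d=1$, then $Z$ is smooth over $S$, and $(Z\setminus U)_{\rm red}$ is finite \'etale and surjective over $S$.

3. If $d\le3$, there is a projective birational morphism $X\to Z$ which is an isomorphism over $U$, such that $X\to S$ is smooth and projective with geometrically connected fibers.
\end{theorem}

\begin{proof}
The morphism $\pi$ exists by Lemma \ref{nagata}, and $f$ is smooth by Lemma \ref{Psi}. The scheme $Z$ is finite over $W=S\times\bP^d$, and $U$ is the inverse image of $S\times\bA^d$.

1. Let $N$ be the normalization of $\bP^d$ in $U_0$. For each $c$, we apply Theorem \ref{constant} with $Y=U$. Normalization commutes with smooth base change. Hence $\theta$ extends to an isomorphism
\begin{equation}\label{triv}
\alpha^*Z\simeq\beta^*(S\times N)
\end{equation}
over $W'$. As $c$ varies, the \'etale morphisms $\alpha^*Z\to Z$ cover $Z\setminus U$. Over $U$, we have the \'etale covering $U\times_{S\times\bA^d}(S\times U_0)$, which is also \'etale over $S\times U_0$. Thus $(Z,U)$ is \'etale locally isomorphic over $S$ to $(S\times N,S\times U_0)$.

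The scheme $N$ is geometrically normal because $k$ is perfect. It follows that $Z\to S$ is flat with geometrically normal fibers, and that $U$ is dense in each fiber. In particular $Z_0=N$, and $(Z,U)$ is locally trivial.

To prove connectedness, we may assume that $k$ is algebraically closed. The Stein factorization $S'\to S$ of $Z\to S$ is finite \'etale by \cite[7.8.10]{EGA}, and $S'$ is connected because $U$ is. Restricting (\ref{triv}) to $D$ gives an $S$-isomorphism
$$Z\times_W(S\times H_c)\simeq S\times(N\times_{\bP^d}H_c).$$
A closed point of $N$ over $H_c$ therefore defines a section of $Z\to S$. Hence $S'\to S$ has a section, and $S'=S$.

2. Here $N$ is a smooth curve, and $(N\setminus U_0)_{\rm red}$ is a non-empty finite \'etale $k$-scheme. The assertion follows from 1.

3. By 2, we may assume that $d=2$ or $3$. The morphism $Z^{(r)}\to Z$ is projective and birational, and it is an isomorphism over $U$. The isomorphisms (\ref{triv}) induce isomorphisms
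\begin{equation}\label{trivr}
\alpha^*Z^{(r)}\simeq\beta^*(S\times N^{(r)}).
\end{equation}
Choose $r$ as in Lemma \ref{lipman} for $N$. If $d=2$, then $N^{(r)}$ is smooth, and we put $X=Z^{(r)}$.

Suppose that $d=3$. The image $\Sigma$ of $\Sing N^{(r)}$ in $\bP^3$ is a finite set of closed points of $H$. By (\ref{trivr}), the scheme $Z^{(r)}$ is smooth over $S$ outside the inverse image of $S\times\Sigma$. By Lemma \ref{cp}, there is an ideal $I$ on $N^{(r)}$ whose blow-up $\widetilde N$ is smooth and whose zero locus lies over $\Sigma$. We write $I=\prod_{w\in\Sigma}I_w$, where the zero locus of $I_w$ lies over $w$.

For each $w\in\Sigma$, choose one index $c$ with $w\in H_c$, and use the corresponding $W',\alpha,\beta$. Through (\ref{trivr}), the ideal $I_w$ defines a closed subscheme of $\alpha^*Z^{(r)}$. It is supported over $S\times\{w\}\subset D$, so it is annihilated by a power of $h$. The \'etale morphism $\alpha$ is an isomorphism over $S\times H_c$, hence also over each infinitesimal neighborhood of this divisor in $W_c$. Therefore our subscheme is the pull-back of a closed subscheme of $Z^{(r)}\times_WW_c$ supported over $S\times\{w\}$. Since $S\times\{w\}$ is closed in $W$, this is a closed subscheme of $Z^{(r)}$. Let $J_w$ be its ideal.

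Let $X$ be the blow-up of $Z^{(r)}$ along $\prod_wJ_w$. Outside the inverse image of $S\times\Sigma$, it coincides with $Z^{(r)}$. Over a neighborhood of $S\times\{w\}$ in $W'$, we have $\alpha^*X\simeq\beta^*(S\times\widetilde N)$. Hence $X$ is smooth over $S$. We did not need any compatibility between the trivializations for different $c$, because the subschemes $S\times\{w\}$ are disjoint.

In both cases $X\to Z$ is projective and birational, and $Z$ is normal. So $X\to S$ and $Z\to S$ have the same Stein factorization, and the fibers of $X\to S$ are geometrically connected.
\end{proof}

\begin{corollary}\label{birational}
Let $V$ be a geometrically integral variety of dimension $n$ over $k$, and let $1\le d\le\min(3,n-1)$. There is a smooth projective morphism $X\to\bA^{n-d}$ with geometrically connected fibers such that $X$ is birational to $V$. The birational map can be chosen to be an isomorphism near a given finite set of smooth closed points which lies in an affine open subset of $V$.
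\end{corollary}

\begin{proof}
By Lemma \ref{nbd}, there is a dense affine open subscheme $U\subset V$ with \'etale coordinates which contains the given points. We apply Theorem \ref{main}.3.
\end{proof}

\begin{corollary}\label{equivariant}
Let a finite group $G$ act faithfully on a geometrically integral variety $V$ of dimension $n\ge2$ over $k$. Then $V$ is equivariantly birational to a smooth projective family of geometrically connected curves over $\bA^{n-1}$, with $G$ acting trivially on the base.
\end{corollary}

\begin{proof}
Choose a $G$-stable dense smooth affine open subscheme $U$ on which the action is free, and such that $U/G$ has \'etale coordinates. By Lemma \ref{nagata}, we can choose $\pi$ in Theorem \ref{main} to factor through $U/G$. Then $G$ acts on the normalization $Z$ over $S$, and we apply Theorem \ref{main}.2.
\end{proof}

An {\it elementary fibration} is the complement, in a smooth projective family of geometrically connected curves, of a divisor which is finite \'etale and surjective over the base. An {\it Artin neighborhood} is a scheme whose morphism to $\Spec k$ is a composite of elementary fibrations \cite{Ar}.

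\begin{corollary}\label{artin}
A geometrically connected affine $k$-scheme with \'etale coordinates is an Artin neighborhood. In particular, every point of a smooth geometrically connected variety has an open neighborhood all of whose geometrically connected finite \'etale coverings are Artin neighborhoods.
\end{corollary}

\begin{proof}
In dimension at most $1$ this is clear. In dimension $n\ge2$, Theorem \ref{main}.2 gives an elementary fibration over $\bA^{n-1}$, which is itself an Artin neighborhood. For the second assertion, we use Lemma \ref{nbd} and the fact that a finite \'etale covering inherits \'etale coordinates.
\end{proof}

\begin{remark}
Some hypothesis on $U$ is necessary in Theorem \ref{main}. A smooth morphism $U\to\bA^m$ gives a trivial subbundle of rank $m$ of $\Omega^1_U$, so the top $m$ Chern classes of $U$ must vanish. The restriction $d\le3$ in assertion 3 comes only from resolution of singularities. By (\ref{triv}), the assertion would hold for a given $d$ if $N$ had a projective resolution given by a procedure commuting with smooth morphisms.
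\end{remark}

\section{A conductor formula in characteristic $p>0$}

In this section $k$ is algebraically closed. Let $U$ be a connected affine $k$-scheme of dimension $n\ge1$ with \'etale coordinates, and let $\cF$ be a smooth sheaf on $U$. We first show that the direct images of $\cF$ do not degenerate, and that they vary in only one degree.

\begin{proposition}\label{direct}
For $1\le d<n$, the morphism $f:U\to S=\bA^{n-d}$ in Theorem \ref{main} can be chosen with the following properties.

1. The sheaves $R^bf_!\cF$ and $R^bf_*\cF$ are smooth for all $b$, and their stalks are the corresponding cohomology groups of the fibers.

2. They are constant for $b\ne d$. Moreover, $R^bf_*\cF=0$ for $b>d$ and $R^bf_!\cF=0$ for $b<d$.

3. The restriction of $\cF$ to each closed fiber has the same monodromy group as $\cF$.
\end{proposition}

\begin{proof}
Choose a connected Galois covering $Y\to\bA^n$ which dominates $U$ and trivializes $\cF$. Take $q$ satisfying (\ref{large}) for both $U$ and $Y$. The fibers of $Y\to S$ are connected by Theorem \ref{main}.1, which proves 3.

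Let $\cG$ be the direct image of $\cF$ on $S\times\bA^d$, and let $\cG_0$ be its restriction to $\{0\}\times\bA^d$. Let $j:S\times\bA^d\to W$ and $j_0:\bA^d\to\bP^d$ be the inclusions. Since the isomorphism $\theta$ for $Y$ is equivariant, it gives $\alpha^*\cG\simeq\beta^*{\rm pr}_2^*\cG_0$ on $W'\setminus D$. By smooth base change, we obtain
\begin{equation}\label{sheaftriv}
\alpha^*j_!\cG\simeq\beta^*{\rm pr}_2^*\,j_{0!}\cG_0,\qquad
\alpha^*Rj_*\cG\simeq\beta^*{\rm pr}_2^*\,Rj_{0*}\cG_0.
\end{equation}
Over a field, a constructible complex is universally locally acyclic, and direct images commute with every base change \cite{De}. Hence $j_!\cG$ and $Rj_*\cG$ are universally locally acyclic over $S$, and the formation of $Rj_*\cG$ commutes with restriction to the fibers. As $W\to S$ is proper, assertion 1 follows. The vanishing in 2 follows from 1, Artin's vanishing theorem and Poincar\'e duality on the fibers.

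Let $K$ be the restriction of $Rj_*\cG$ to $S\times H$, and let $\rho:S\times H\to S$ be the projection. We claim that the sheaves $R^b\rho_*K$ are constant. Since $\alpha$ and $\beta$ agree on $D$, (\ref{sheaftriv}) shows that $K|_{S\times H_c}$ is the pull-back of a complex on $H_c$. The same then holds on each intersection of the open subsets $S\times H_c$. By smooth base change, the higher direct images on $S$ of the restrictions of $K$ to these intersections are constant. By the \v{C}ech spectral sequence, $R^b\rho_*K$ is a successive extension of constant sheaves. It is therefore smooth, and its monodromy group is an $\ell$-group. The affine space $S$ has no non-trivial connected Galois covering of degree prime to $p$. This proves the claim.

Now consider the distinguished triangle
$$Rf_!\cF\longrightarrow Rf_*\cF\longrightarrow R\rho_*K\longrightarrow.$$
For $b<d$, the smooth sheaf $R^bf_*\cF$ is a subsheaf of $R^b\rho_*K$. For $b>d$, the smooth sheaf $R^bf_!\cF$ is a quotient of $R^{b-1}\rho_*K$. Hence both are constant.
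\end{proof}

We define a flag
\begin{equation}\label{flag}
U=U^n\supset U^{n-1}\supset\cdots\supset U^0\supset U^{-1}=\emptyset
\end{equation}
of smooth closed subschemes, with $\dim U^i=i$, as follows. For $i\ge2$, we apply Proposition \ref{direct} to $(U^i,\cF|_{U^i})$ with $d=i-1$. This gives a smooth morphism $f_i:U^i\to\bA^1$, and we put $U^{i-1}=f_i^{-1}(0)$. The scheme $U^{i-1}$ is connected and finite \'etale over $\bA^{i-1}$, so the construction can be continued. For $i=1$, we take a finite \'etale morphism $f_1:U^1\to\bA^1$ and put $U^0=f_1^{-1}(0)$.

\begin{definition}
We put $s_0(\cF)=\rk\cF\cdot\#U^0$. For $1\le i\le n$, we put
$$s_i(\cF)=\Sw_\infty\bigl(R^{i-1}f_{i*}(\cF|_{U^i})\bigr),$$
the Swan conductor at infinity of a smooth sheaf on $\bA^1$.
\end{definition}

\begin{theorem}[conductor formula]\label{conductor}
The relative cohomology $H^b(U^i,U^{i-1};\cF)$ vanishes for $b\ne i$ and has dimension $s_i(\cF)$ for $b=i$. Consequently $H^*(U,\cF)$ is the cohomology of a complex $C^0\to\cdots\to C^n$ with $\dim C^i=s_i(\cF)$. In particular, we have $\dim H^i(U,\cF)\le s_i(\cF)$ and
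$$\chi_c(U,\cF)=\sum_{i=0}^n(-1)^is_i(\cF).$$
\end{theorem}

\begin{proof}
The case $i=0$ of the first assertion is clear. Let $\iota:\bA^1\setminus\{0\}\to\bA^1$ be the inclusion, and let $\mathcal{V}$ be a smooth sheaf on $\bA^1$. The group $H^a(\bA^1,\iota_!\iota^*\mathcal{V})$ vanishes for $a=0$ because $\mathcal{V}$ is smooth. It vanishes for $a\ge2$ because $\bA^1$ is affine. By the Grothendieck-Ogg-Shafarevich formula,
\begin{equation}\label{gos}
\dim H^1(\bA^1,\iota_!\iota^*\mathcal{V})=\rk\mathcal{V}-\chi(\bA^1,\mathcal{V})=\Sw_\infty\mathcal{V}.
\end{equation}
In particular, all these groups vanish if $\mathcal{V}$ is constant.

Let $i\ge1$. By Proposition \ref{direct}.1, or by finiteness if $i=1$, the stalk of $Rf_{i*}\cF$ at $0$ is $R\Gamma(U^{i-1},\cF)$. Hence
$$R\Gamma(U^i,U^{i-1};\cF)\simeq R\Gamma(\bA^1,\iota_!\iota^*Rf_{i*}\cF).$$
The sheaves $R^bf_{i*}\cF$ are constant for $b\ne i-1$. So only $R^{i-1}f_{i*}\cF$ contributes to the right-hand side. It contributes in degree $i$, and the dimension is $s_i(\cF)$ by (\ref{gos}).

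The spectral sequence of the flag (\ref{flag}) therefore reduces to a single complex with terms $C^i=H^i(U^i,U^{i-1};\cF)$. The last formula follows from this and Laumon's equality $\chi(U,\cF)=\chi_c(U,\cF)$ \cite{L2}.
\end{proof}

\begin{corollary}
Choose the flag (\ref{flag}) for the sheaf $\cF\oplus\La$. Then the degree of the Swan class of $\cF$ defined by Kato and Saito is
$$\deg\Sw(\cF)=\sum_{i=1}^n(-1)^{i-1}\bigl(s_i(\cF)-\rk\cF\cdot s_i(\La)\bigr).$$
\end{corollary}

\begin{proof}
The conclusions of Proposition \ref{direct} pass to direct summands, so Theorem \ref{conductor} applies to $\cF$ and to $\La$ with the same flag. By \cite[Theorem 4.2.9]{KS}, we have
$$\deg\Sw(\cF)=\rk\cF\cdot\chi_c(U,\La)-\chi_c(U,\cF).$$
The terms with $i=0$ cancel, and we obtain the formula.
\end{proof}

\end{document}
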